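\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{\bfseries Uni-Pooling in ePBS: a Short Proof of the Ratchet Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under enshrined proposer-builder separation (ePBS), a proposer who has seen the builders' bids may accept one or call a second round.
Liu, Zhang, Cong, Li and Wang capture the resulting ratchet effect in an existence theorem: for every cost of delay there is a perfect Bayesian equilibrium in which low types pool at zero and the remaining types, if any, separate.
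We give a short proof of the whole theorem, covering every admissible cutoff and the full-pooling range.
One price function generates the on-path bids of both rounds, and one rule, bidding one's value, governs the second round off the path.
The proof needs no derivatives, no mixed strategies and no asymmetric auction equilibrium.
It also repairs the full-pooling step of the original argument and extends to any number of builders.
\end{abstract}

\noindent\textbf{Keywords:} blockchain; auction theory; limited commitment; ratchet effect

\vspace{0.5em}
\noindent\textbf{JEL Classification:} C72; D44; D82

\section{Introduction}

Ethereum's ePBS design lets builders send signed bids directly to the proposer of a block. She can accept the best one at once. She can also circulate the bids and wait for better ones, at the risk that a late block fails to become canonical. A builder who bids early therefore reveals information that may be used against him.

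Liu, Zhang, Cong, Li and Wang \cite{LZCLW} model this situation as a two-stage auction. Their main result on ePBS, the global uni-pooling theorem \cite[Theorem~2]{LZCLW}, shows that concealment occurs in equilibrium. Most of their proof concerns histories that are never reached. \emph{We ask whether a single continuation rule can serve at all of them.} It can, and the rest of the argument then shrinks as well.

\medskip
\noindent\textbf{One Continuation Rule.}
The proof in \cite[Appendix~F.1]{LZCLW} invokes continuation equilibria of asymmetric auctions. It then completes four classes of off-path histories separately, one of them with a tuned mixed strategy. We let every builder bid his value in any unreached second round, or keep his first bid if that is higher. A builder who provokes such a round pays at least his rival's value, so he earns at most the discounted second-price payoff.

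\medskip
\noindent\textbf{One Price Function.}
The original proof checks incentives separately for separating types, for pooled types, and for full pooling. We treat delay as a reduction in the probability of winning. The second-round bids of the pool and the first-round bids of the other types are then two pieces of one increasing function, and one inequality covers all types. Monotonicity of this function also yields an admissible cutoff without calculation.

\medskip
\noindent\textbf{Literature Review.}
The theorem, its bid formula and its cutoff conditions are due to \cite{LZCLW}, and we know of no other proof. Two borrowed ideas drive ours. The first is the payment formula for monotone allocation rules of Myerson \cite{Myerson} and Riley and Samuelson \cite{RS}, whose short verification we include. The second is value bidding off the path, supported by the belief that the rival will bid the maximum. Liu et al.\ use this device for a different purpose, in their finite design problem with a committed proposer \cite[Section~6.3]{LZCLW}. Our observation is that it also settles the game without commitment. There the proposer's own incentives must be checked, and under value bidding they are exactly the first cutoff condition.

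Related commitment problems appear in Mazorra, Pan and Schlegel \cite{MPS}, where a proposer may leak bids to fast builders, and in Adadurov et al.\ \cite{Ada}, where searchers bid enough to keep a builder from defecting. We use no result from either paper.

\medskip
\noindent\textbf{Roadmap.}
Section~\ref{sec:model} defines the game. Section~\ref{sec:eq} states the theorem and discusses the construction, and Section~\ref{sec:concl} concludes. Appendix~\ref{app:proofs} contains the complete proof.

\section{Block-Building Game}
\label{sec:model}

We work in the simplified ePBS environment of \cite[Definition~5]{LZCLW} and write $k\in[0,1]$ for the canonicalization probability called $k_2$ there. Two builders have independent private values with distribution $F$ on $[0,1]$. We assume that $F$ is continuous and strictly increasing with $F(0)=0$. The density assumed in \cite{LZCLW} is not needed. Play proceeds as follows.

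\begin{enumerate}[\bfseries (i)]
\item Each builder $i$ learns his value and submits a stage-1 bid $x_i\ge0$.
\item The proposer sees the history $(x_1,x_2)$ and either stops or continues. If she stops, the highest bidder wins and pays $M:=\max\{x_1,x_2\}$.
\item If she continues, the history becomes public and each builder submits a stage-2 bid $b_i\ge x_i$. The highest bidder wins and pays his bid, and all payoffs are multiplied by $k$.
\end{enumerate}
Ties are broken by a fair coin. The winner earns his value minus his payment, the loser earns zero, and the proposer receives the payment.

\begin{definition}[Perfect Bayesian equilibrium {\cite[Definition~3]{LZCLW}}]
\label{def:pbe}
Strategies and beliefs form a perfect Bayesian equilibrium (PBE) if every player acts optimally at each of that player's information sets, given the belief held there, and beliefs follow Bayes' rule at information sets on the path of play. At the other information sets any feasible belief is allowed.
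\end{definition}

Every type can submit every stage-1 bid, so every belief about a builder's value in $[0,1]$ is feasible.

\section{Equilibrium Analysis}
\label{sec:eq}

\subsection{Uni-Pooling PBE in Simplified ePBS}

Put
\[
A(v):=\int_0^vF(z)\,dz,\qquad K:=\frac1{1+A(1)},\qquad
d(c):=c-\frac{kA(c)}{F(c)}\quad(c>0),\qquad d(0):=0 .
\]

\begin{definition}[Admissible cutoffs {\cite[Definition~7]{LZCLW}}]
The set $\mathcal C(k)$ consists of the $c\in[0,1)$ that satisfy
\begin{align}
A(u)&\le(1-k)\bigl[uF(u)+A(c)\bigr]\quad\text{for all }u\in[c,1],\label{eq:C1}\\
d(c)&\le k.\label{eq:C2}
\end{align}
\end{definition}

\begin{theorem}[Global uni-pooling PBE {\cite[Theorem~2]{LZCLW}}]
\label{thm:main}
A symmetric uni-pooling PBE exists for each $k\in[0,1]$, in the following sense.
\begin{enumerate}[(i)]
\item Let $k<K$. Then $\mathcal C(k)\ne\varnothing$, and each $c\in\mathcal C(k)$ admits a symmetric PBE with stage-1 bids
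\[
s(v)=\begin{cases}
0,& v<c\text{ or }v=0,\\[1mm]
v-\dfrac{A(v)-(1-k)A(c)}{F(v)},&\text{otherwise.}
\end{cases}
\]
The second branch is positive, strictly increasing and below $v$. The proposer continues at $(0,0)$ and stops whenever some bid lies on that branch.
\item Let $k\ge K$. Then there is a symmetric PBE in which every type bids $0$ at stage 1, the proposer continues at $(0,0)$, and the builders then use the standard first-price bid $v-A(v)/F(v)$, read as $0$ at $v=0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof Sketch]
Let $Q=kF$ on the pool and $Q=F$ above it, and let $U(v)=\int_0^vQ$. Each type $v$ offers the price $p(v)=v-U(v)/Q(v)$, at stage 2 if he is in the pool and at stage 1 otherwise. He earns $U(v)$, and imitation does not pay because $Q$ is increasing.

Off the path, builders bid their values at stage 2. Continuing against a revealed top value $u$ then brings the proposer $ku$, and \eqref{eq:C1} says that $p(u)\ge ku$. An unexpected bid below $k$ either loses or leads to value bidding, which leaves at most $kA(v)\le U(v)$. An unexpected bid of at least $k$ is no less than the price $1-U(1)$, at which no type gains. Appendix~\ref{app:main} gives every detail.
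\end{proof}

\noindent\textbf{Role of the beliefs.}
Value bidding is supported by the belief that the rival has value $1$. This belief is held only at unreached information sets, where Definition~\ref{def:pbe} permits it and where Steps 3 and 5 of the original proof also use it. It disregards the rival's first bid, so, like \cite{LZCLW}, we claim no refinement of Definition~\ref{def:pbe}. A deviator's own later beliefs play no part in deterring him, because we check stage-1 incentives against complete plans under the true prior.

At on-path histories where the proposer stops, \cite{LZCLW} keep the Bayesian posteriors and select a continuation equilibrium without overbidding. Any such selection can replace value bidding in our proof. It gives the proposer at most $ku$, and no deviation by a builder leads into those subgames. Value bidding spares us the task of constructing one.

\medskip
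\noindent\textbf{The full-pooling step.}
The choice of rule does matter after an unexpected bid. In Step 5 of \cite[Appendix~F.1]{LZCLW}, a bid $x\in(0,k)$ leads to a second round in which every type below $1$ keeps his first bid. As written, this does not deter the deviation. The actual rival almost surely stays at $0$, so a deviator with $0<v<1$ wins and earns $k(v-x)$. This exceeds his equilibrium payoff $kA(v)$ whenever $x<v-A(v)$. Under value bidding the rival raises his bid and the gain disappears, so the theorem stands as stated.

\subsection{More Builders}

The proof sees a builder's competitors only through their highest value. It therefore covers the same game with more builders.

\begin{corollary}[Uni-pooling with $n$ builders]
\label{cor:n}
With $n\ge2$ builders whose values are i.i.d.\ from $F$, Theorem~\ref{thm:main} holds after replacing $F$ by $F^{n-1}$ in every formula and $(0,0)$ by the all-zero history.
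\end{corollary}

\noindent\textbf{A uniform example.}
For uniform values, $A(v)=v^n/n$ and $d(c)=c(1-k/n)$. Thus $K=n/(n+1)$, and for $k<K$ the proof produces the admissible cutoff $c=nk/(n-k)$. At $n=2$ these are the threshold $2/3$ and the largest cutoff $2k/(2-k)$ found in \cite{LZCLW}.

\section{Conclusion and Future Work}
\label{sec:concl}

The uni-pooling theorem follows from a monotone allocation rule together with value bidding in unreached second rounds. Partial and full pooling are two cases of one construction, and the number of builders is immaterial. We have not addressed selective disclosure, slow builders, or which cutoffs survive stronger restrictions on beliefs.

\appendix
\section{Proofs for Simplified ePBS}
\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}

\begin{proof}
\textit{Step 1: The price function.}
In part (i), take any $c\in[0,1)$ with $d(c)\le k$ and let the pool be $Z:=[0,c)\cup\{0\}$. In part (ii), let $c:=1$ and $Z:=[0,1]$. Note that $k=0$ forces $Z=\{0\}$, since then $k<K$ and $d(c)=c$. Hence
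\[
Q(t):=\begin{cases}kF(t),&t\in Z,\\ F(t),&t\notin Z\end{cases}
\]
is strictly increasing, with $Q(0)=0$ and $kF\le Q\le1$. Define
\[
U(v):=\int_0^vQ(z)\,dz,\qquad
p(t):=t-\frac{U(t)}{Q(t)}=\int_0^t\Bigl(1-\frac{Q(z)}{Q(t)}\Bigr)dz\quad(t>0),\qquad p(0):=0 .
\]
The last integral shows that $p$ is strictly increasing and that $0<p(t)<t$ for $t>0$. Since $Q$ is increasing,
\begin{equation}
\label{eq:IC}
Q(t)\bigl(v-p(t)\bigr)=U(t)+Q(t)(v-t)\le U(v)\qquad\text{for all }t,v\in[0,1],
\end{equation}
with equality at $t=v$.

On $Z$, $p$ is the standard first-price bid $t-A(t)/F(t)$. Outside $Z$ we have $U(t)=A(t)-(1-k)A(c)$, so $p=s$ there. In part (i), therefore, $p$ is continuous on $[c,1]$, $p(c)=d(c)$, $p(1)=1-U(1)$, and \eqref{eq:C1} is equivalent to
\begin{equation}
\label{eq:stop}
p(u)\ge ku\qquad\text{for all }u\in[c,1].
\end{equation}

\smallskip
\noindent\textit{Step 2: An admissible cutoff.}
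Let $k<K$. The function $d$ is continuous on $[0,1]$, and $d(0)=0\le k<1-kA(1)=d(1)$. So $d(c)=k$ for some $c<1$. For this cutoff, $p(u)\ge p(c)=k\ge ku$ on $[c,1]$. Hence $c\in\mathcal C(k)$.

\smallskip
\noindent\textit{Step 3: Strategies and beliefs.}
In part (i), let $c$ now be any element of $\mathcal C(k)$. Put $S:=\{p(t):t\notin Z\}$, and call a stage-1 bid \emph{unexpected} if it lies outside $S\cup\{0\}$. We claim that
\begin{equation}
\label{eq:gap}
\text{an unexpected bid $x$ lies below all of $S$ if $x<k$, and satisfies $x\ge1-U(1)$ if $x\ge k$.}
\end{equation}
In part (i), $S\cup\{0\}=[d(c),1-U(1)]\cup\{0\}$, and this interval contains $k$ by \eqref{eq:C2} and \eqref{eq:stop}. In part (ii), $S$ is empty and $k\ge1-kA(1)=1-U(1)$. This proves \eqref{eq:gap}. The assessment is as follows.

\begin{itemize}
\item \emph{Stage 1.} Type $v$ bids $0$ if $v\in Z$, and $p(v)$ otherwise.
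\item \emph{Proposer.} She continues if no bid lies in $S$ and either $M=0$ or $M<k$. Otherwise she stops. She interprets bids in $S\cup\{0\}$ by Bayes' rule. She attributes an unexpected bid to value $0$ if some bid lies in $S$, and to value $1$ if none does.
\item \emph{Stage 2.} At $(0,0)$, a type $v\in Z$ holds the prior conditioned on $Z$ and bids $p(v)$. At every other stage-2 information set, builder $i$ of type $v$ believes that his rival has value $1$ and bids $\max\{v,x_i\}$.
\end{itemize}
On the path, stage 2 is reached only at $(0,0)$ and only by types in $Z$. The beliefs therefore satisfy Definition~\ref{def:pbe}, and the strategies have the form stated in the theorem.

\smallskip
\noindent\textit{Step 4: The proposer, and builders off the path.}
At $(0,0)$ stopping yields nothing, so continuing is optimal. At any other history, continuing yields $k\max\{u,M\}$, where $u$ is the highest value. This exceeds $M$ exactly when $ku>M$. If some bid lies in $S$, the proposer is sure of $u$, and $ku\le p(u)\le M$ by \eqref{eq:stop}. If none does, she is sure that $u=1$. In both cases her rule is optimal.

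Next consider a builder who believes that his rival has value $1$. Such a rival bids at least $1$. (At $(0,0)$ this belief arises only in part (i), where $1\notin Z$.) So no bid earns a positive payoff. If $x_i\le v$, bidding $v$ earns zero. If $x_i>v$, raising the bid only increases the chance and the size of a loss. Hence $\max\{v,x_i\}$ is optimal.

\smallskip
\noindent\textit{Step 5: Builders on the path.}
Fix a type $v$ and let $w\sim F$ be the rival's value. By following his strategy, type $v$ wins when $w<v$, at stage 2 if $v\in Z$ and at stage 1 otherwise. He earns $Q(v)(v-p(v))=U(v)$. We show that no stage-1 bid $x$, followed by any stage-2 play, earns more.

\begin{enumerate}[(a)]
\item \emph{$x=p(t)\in S$.} The proposer stops and he wins with probability $F(t)=Q(t)$. Apply \eqref{eq:IC}.

\item \emph{$x=0$.} He loses if $w\notin Z$. Otherwise he makes a stage-2 bid $b$, which beats the pool types below some $t\le c$ and ties with probability zero. If $t=0$ he earns nothing. If $t>0$, then $b\ge p(z)$ for all $z<t$, so by \eqref{eq:IC} he earns
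\[
kF(t)(v-b)=\lim_{z\uparrow t}Q(z)(v-b)\le U(v).
\]

\item \emph{$x$ is unexpected and $x\ge k$.} The proposer stops, so he earns at most $\max\{0,v-x\}$. By \eqref{eq:gap} and $Q\le1$, we have $v-x\le U(1)-(1-v)\le U(v)$.

\item \emph{$x$ is unexpected and $x<k$.} If $w\notin Z$, the proposer stops and he loses, by \eqref{eq:gap}. If $w\in Z$, she continues and the rival bids $w$. So he earns at most
\[
k\,\mathbb E\max\{0,v-w\}=kA(v)\le U(v).
\]
\end{enumerate}

It remains to check a type $v\in Z$ at $(0,0)$. The payoff in (b) is $F(c)$ times his conditional payoff there, and $b=p(v)$ attains the bound $U(v)$. So $p(v)$ is optimal if $c>0$. If $c=0$, then $v=0$ and bidding $0$ is optimal. The assessment is a PBE.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:n}}

\begin{proof}
The highest rival value $w$ has the continuous, strictly increasing distribution function $F^{n-1}$, so Steps 1 and 2 apply to that function. Use the assessment of Step 3, with each off-path builder believing that all his rivals have value $1$. Step 4 does not depend on the number of builders. In Step 5, all rivals are in the pool exactly when $w\in Z$. The highest rival bid is $p(w)$ at stage 1 if $w\notin Z$. If $w\in Z$, the highest rival stage-2 bid is $p(w)$ after the all-zero history and $w$ after an unexpected bid. Cases (a)--(d) and the final check therefore hold unchanged.
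\end{proof}

\end{document}
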